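\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short uniqueness proof for the Vlasov-Darwin system]
{A short proof of uniqueness for compactly supported weak solutions of the
relativistic Vlasov-Darwin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sospedra-Alfonso and Agueh that a
compactly supported weak solution of the relativistic Vlasov-Darwin system is
determined by its initial datum. Two solutions are compared particle by
particle, and the positivity of the Darwin kernel controls the difference of
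their velocities. No optimal transport map is needed.
\end{abstract}
\maketitle

\section{Introduction}

The relativistic Vlasov-Darwin (RVD) system is a model for a collisionless
plasma that retains electrostatic and magnetic interactions but discards
radiation. We work with its formulation in generalized variables, due to
Sospedra-Alfonso, Agueh and Illner \cite{SAI}. The unknown is the density
$f(t,z)\geq0$ of particles at $z=(x,p)\in\R^3\times\R^3$, where $x$ is the
position and $p$ the generalized momentum. We take the speed of light $c$ to be
$1$; the general case reduces to this one on replacing $f$ by $cf(t/c,x,cp)$.
Put
\[
v(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}},\qquad
K(x)=\frac{1}{2|x|}\left(\id+\frac{x\otimes x}{|x|^2}\right).
\]
The system consists of the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tf+G\cdot\nabla_zf=0,\qquad G=(v_A,F),
\end{equation}
in which the velocity and the force are
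\begin{equation}\label{field}
v_A=v\big(p-A(t,x)\big),\qquad F=-\nabla\Phi+\sum_{k=1}^3v_A^k\nabla A^k,
\end{equation}
and of the equations for the potentials,
\begin{equation}\label{potentials}
\Phi=|x|^{-1}*\rho,\quad A=K*j_A,\qquad
\rho=\int_{\R^3}f\,dp,\quad j_A=\int_{\R^3}v_Af\,dp.
\end{equation}
The equation for $A$ is implicit, because $j_A$ depends on $A$. We use the
notion of solution of \cite{SA}. All functions are understood to be measurable.

\begin{definition}\label{def}
Let $0\leq f_0\in L^1\cap L^\infty(\R^6)$. A weak solution on $[0,T[$ with
datum $f_0$ is a weak-$*$ continuous map $f:[0,T[\,\to L^\infty(\R^6)$, with
potentials satisfying \eqref{potentials}, such that $f(t)\geq0$ and
$\int f(t)\,dz=\int f_0\,dz$ for all $t$, and
\[
\int_0^T\!\!\int_{\R^6}f\,(\partial_t\varphi+G\cdot\nabla_z\varphi)\,dz\,dt
=-\int_{\R^6}f_0\,\varphi(0)\,dz
\qquad\forall\,\varphi\in C_c^\infty([0,T[\times\R^6).
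\]
\end{definition}

Pallard \cite{Pallard} constructed global weak solutions of the RVD system in
its formulation by electric and magnetic fields. For the Vlasov-Poisson system,
uniqueness was proved by Robert \cite{Robert} for compactly supported solutions
and by Loeper \cite{Loeper} for solutions with bounded $\rho$. Miot \cite{Miot}
allowed certain unbounded densities by estimating the Coulomb kernel directly
along characteristics. Crippa, Inversi, Saffirio and Stefani \cite{CISS}
extended this approach and covered relativistic velocities. Huang, Wu and Xiong
\cite{HWX} recently obtained uniqueness for finite-energy Vlasov-Poisson
solutions under a moment condition on the datum alone. For the RVD system,
Sospedra-Alfonso and Agueh \cite{SA} proved uniqueness of compactly supported
weak solutions by adapting Loeper's optimal transport method. We prove their
theorem in the following form.

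\begin{theorem}\label{main}
Let $0\leq f_0\in L^1\cap L^\infty(\R^6)$ have compact support. Let $f$ be a
weak solution on $[0,T[$ with datum $f_0$ such that $f(t)$ has compact support
for each $t\in[0,T[$. Then every weak solution on $[0,T[$ with datum $f_0$
coincides with $f$.
\end{theorem}

The proof in \cite{SA} compares two solutions whose supports stay in a fixed
ball. In that setting our proof consists of Lemmas
\ref{kernels}--\ref{key} and Section \ref{proof}. Lemma \ref{support} is an
addition: it shows that no bound uniform in time has to be assumed, and that
the support of the second solution need not be restricted at all.

The Vlasov-Poisson arguments do not apply as they stand, since the velocity of
a particle depends, through $A$, on the velocities of all the others. Suppose
that corresponding particles of two solutions are within distance $\delta$ in
phase space, and let $W$ be the difference of their velocities. Taking absolute
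values in \eqref{potentials} gives only $\|W\|\leq C\delta+C\|W\|$, which is
useless for large densities. However, the last term comes from a nonnegative
operator, and it can be dropped after testing against $W$.

The two facts behind this, positivity of $K$ and monotonicity of $v$, also
underlie the energy estimate for $A_1-A_2$ in \cite{SA}. There the term
$f_1-f_2$ remains, and it is treated with Brenier's map, McCann's interpolation
and Loeper's estimates. The new point is to use the two facts on the space of
particle labels, where both solutions carry the same measure and that term
never appears. The optimal transport theory then becomes unnecessary. So do the
elliptic equation for $A$ and the construction of a log-Lipschitz flow. Apart
from textbook analysis we use only the superposition principle for the linear
continuity equation, which \cite{SA} uses as well.

The rest of the scheme is known. Coupling characteristics goes back to
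Dobrushin \cite{Dobrushin}, and measuring their distance in the supremum norm
is familiar from mean-field limits, see e.g.\ \cite{Hauray}. We conclude with
H\"older estimates whose exponent tends to $1$, as do Yudovich \cite{Yudovich}
and Miot \cite{Miot}.

Section \ref{prelim} collects elementary facts about $K$ and $v$. Section
\ref{tools} couples the two solutions, Section \ref{final} contains the
estimates, and Section \ref{proof} proves the theorem. We write $Z_\#\mu$ for
the image of a measure $\mu$ under a map $Z$. Constants $C$ may change from
line to line, but never depend on the parameter $\eps$.

\section{Preliminaries}\label{prelim}

A weak solution is bounded on $[0,\tau]\times\R^6$ for each $\tau<T$, by the
uniform boundedness principle. By weak-$*$ continuity, the weak formulation is
equivalent to
\begin{equation}\label{weak}
\int f(t)\psi\,dz=\int f_0\psi\,dz+\int_0^t\!\!\int fG\cdot\nabla\psi\,dz\,ds
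\qquad\forall\,t\in[0,T[,\ \psi\in C_c^\infty(\R^6).
\end{equation}
In particular $f(0)=f_0$, and $f(t_0+\cdot)$ is a weak solution with datum
$f(t_0)$.

We have $|j_A|\leq\rho\in L^1(\R^3)$, and the kernels in \eqref{potentials}
belong to $W^{1,1}+W^{1,\infty}$. Hence the weak derivatives of the potentials
are obtained by differentiating the kernels. Omitting $t$, we get
\begin{equation}\label{force}
F(x,p)=\int_{\R^6}\Gamma\big(x-y,v_A(x,p),v_A(y,q)\big)f(y,q)\,dy\,dq,
\end{equation}
where
\[
\Gamma(y,u,w)=\nabla_y\big(u\cdot K(y)w-|y|^{-1}\big),\qquad |u|,|w|\leq1.
\]
By homogeneity, $|\Gamma(y,u,w)|\leq C|y|^{-2}$, and $\Gamma$ is Lipschitz in
$(u,w)$ with constant $C|y|^{-2}$.

\begin{lemma}\label{kernels}
Let $0<\eps\leq1$. If $0\leq\rho\in L^1\cap L^\infty(\R^3)$, then
\begin{equation}\label{riesz}
\sup_x\int_{\R^3}\frac{\rho(y)\,dy}{|x-y|^{3-\eps}}
\leq\frac{4\pi}{\eps}\|\rho\|_{L^\infty}+\|\rho\|_{L^1}.
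\end{equation}
If $a,b\in\R^3$ and $r=\min\{|a|,|b|\}>0$, then
\begin{equation}\label{holder}
|K(a)-K(b)|\leq C\frac{|a-b|}{r^2},\qquad
|\Gamma(a,u,w)-\Gamma(b,u,w)|\leq C\frac{|a-b|^{1-\eps}}{r^{3-\eps}}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{riesz}, split the integral at $|x-y|=1$. Next, a kernel $k$ with
$|k(y)|+|y||\nabla k(y)|\leq C|y|^{-m}$, $m\in\{1,2\}$, satisfies
\[
|k(a)-k(b)|\leq Cr^{-m}\min\{1,|a-b|/r\}.
\]
This follows from the mean value inequality if $|a-b|\leq r/2$, and from the
triangle inequality otherwise. Apply it to $K$ with $m=1$ and to
$\Gamma(\cdot,u,w)$ with $m=2$, and use $\min\{1,s\}\leq s^{1-\eps}$.
\end{proof}

Inequality \eqref{mono} below is the co-coercivity of the gradient of a convex
function \cite{BH}. Inequality \eqref{positive} says that magnetic energy is
nonnegative.

\begin{lemma}\label{signs}
For all $a,b\in\R^3$ and $j\in L^1\cap L^2(\R^3;\R^3)$,
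\begin{gather}
|v(a)-v(b)|^2\leq\big(v(a)-v(b)\big)\cdot(a-b),\label{mono}\\
\iint j(x)\cdot K(x-y)j(y)\,dx\,dy\geq0.\label{positive}
\end{gather}
\end{lemma}

\begin{proof}
The matrix $Dv(\xi)=(1+|\xi|^2)^{-1/2}(\id-v(\xi)\otimes v(\xi))$ is symmetric
and $0\leq Dv\leq\id$. So the same holds for its average $S$ over the segment
$[a,b]$. Now \eqref{mono} follows from $v(a)-v(b)=S(a-b)$ and $S^2\leq S$.

The Fourier transform of $|x|^{-1}$ is $4\pi|k|^{-2}$. Hence that of
$x_lx_m|x|^{-3}=-x_l\partial_m|x|^{-1}$ is $4\pi\partial_l(k_m|k|^{-2})$. Since
$k_m|k|^{-2}\in W^{1,1}_{\mathrm{loc}}(\R^3)$, this derivative can be computed
pointwise, and
\[
\widehat K(k)=\frac{4\pi}{|k|^2}\left(\id-\frac{k\otimes k}{|k|^2}\right)\geq0.
\]
Parseval's formula gives \eqref{positive} for $j\in C_c^\infty$. The general
case follows by density, because $K\in L^1+L^\infty$.
\end{proof}

\section{Tools from Linear Transport}\label{tools}

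We use the following case of the superposition principle
\cite[Theorem 8.2.1]{AGS}.

\smallskip
\emph{Let $G$ be a bounded Borel vector field on $[0,\tau]\times\R^d$. Let
$(\nu_t)_{0\leq t\leq\tau}$ be a narrowly continuous family of probability
measures with $\partial_t\nu_t+\nabla\cdot(G\nu_t)=0$ in distributions. Then
there is a probability measure $\eta$ on $C([0,\tau];\R^d)$, concentrated on
absolutely continuous solutions of $\dot\gamma=G(t,\gamma)$, whose image under
$\gamma\mapsto\gamma(t)$ is $\nu_t$ for every $t$.}
\smallskip

By normalization, the same holds for measures of any constant finite mass.

\begin{lemma}\label{coupling}
Let $f_1,f_2$ be weak solutions with the same datum $f_0$, and suppose that
$\rho_1,\rho_2$ are bounded on $[0,\tau]\times\R^3$. Then $G_1,G_2$ are bounded
on $[0,\tau]\times\R^6$. Moreover, there are a measure space $(\Omega,\mu)$ and
measurable maps $Z_1,Z_2:[0,\tau]\times\Omega\to\R^6$ such that
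$Z_i(t)_\#\mu=f_i(t)\,dz$ for all $t$ and, $\mu$-a.e.,
\begin{equation}\label{ode}
Z_1(t)-Z_2(t)=\int_0^t\big[G_1(s,Z_1(s))-G_2(s,Z_2(s))\big]\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $G_i$ follows from \eqref{force} and \eqref{riesz} with $\eps=1$.
The measures $f_i(t)\,dz$ are narrowly continuous, since $f_i$ is weak-$*$
continuous and has constant mass. Let $\eta_i$ be given by the superposition
principle, applied to a Borel representative of $G_i$. Disintegrate it with
respect to the initial point: $\eta_i=\int\eta_i^z\,f_0(z)\,dz$, where
$\eta_i^z$ is a probability measure on curves starting at $z$. Take
\[
\Omega=C([0,\tau];\R^6)^2,\qquad
\mu=\int\eta_1^z\otimes\eta_2^z\,f_0(z)\,dz,\qquad
Z_i(t,\gamma_1,\gamma_2)=\gamma_i(t).
\]
The marginals of $\mu$ are $\eta_1$ and $\eta_2$, and $Z_1(0)=Z_2(0)$ holds
$\mu$-a.e.
\end{proof}

\section{Final Estimates}\label{final}

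The next lemma is the main step. It concerns a fixed time, which we omit.

\begin{lemma}\label{key}
For $i=1,2$, let $f_i\geq0$ and $G_i=(v_{A_i},F_i)$ be related by
\eqref{field}--\eqref{potentials}, with $\rho_i\in L^1\cap L^\infty(\R^3)$. Let
$Z_i=(X_i,P_i)$ be maps on a measure space $(\Omega,\mu)$ such that
$(Z_i)_\#\mu=f_i\,dz$ and $\delta:=\|Z_1-Z_2\|_{L^\infty(\mu)}\leq1$. Then
\[
\|G_1(Z_1)-G_2(Z_2)\|_{L^\infty(\mu)}\leq\frac{C}{\eps}\,\delta^{1-\eps}
\qquad\text{for }0<\eps<1,
\]
where $C$ depends only on bounds for $\|\rho_i\|_{L^1}$ and
$\|\rho_i\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Set $V_i=v(P_i-A_i(X_i))$ and $W=V_1-V_2$. For $\alpha,\beta\in\Omega$, set
$Y_i=X_i(\alpha)-X_i(\beta)$ and $r=\min\{|Y_1|,|Y_2|\}$. Pointwise statements
below hold for $\mu$-a.e.\ $\alpha$. Since $(X_i)_\#\mu=\rho_i\,dx$, estimate
\eqref{riesz} gives
\begin{equation}\label{labels}
\int_\Omega r^{-2}\,d\mu(\beta)\leq C,\qquad
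\int_\Omega r^{\eps-3}\,d\mu(\beta)\leq\frac{C}{\eps}.
\end{equation}

\textbf{Velocities.} By \eqref{potentials},
$A_i(X_i(\alpha))=\int K(Y_i)V_i(\beta)\,d\mu(\beta)$. Therefore
$A_1(X_1)-A_2(X_2)=U+E$, where
\[
U(\alpha)=\int K(Y_1)W(\beta)\,d\mu(\beta),\qquad
E(\alpha)=\int\big[K(Y_1)-K(Y_2)\big]V_2(\beta)\,d\mu(\beta).
\]
As $|Y_1-Y_2|\leq2\delta$ and $|V_2|\leq1$, we have $|E|\leq C\delta$ by
\eqref{holder} and \eqref{labels}. By \eqref{mono},
$|W|^2\leq W\cdot(P_1-P_2-U-E)$, and so
\begin{equation}\label{heart}
|W|^2+W\cdot U\leq C\delta\,|W|.
\end{equation}
The vector measure $(X_1)_\#(W\mu)$ has a density $j$ with $|j|\leq2\rho_1$.
Hence \eqref{positive} applies and yields
\[
\int_\Omega W\cdot U\,d\mu=\iint j(x)\cdot K(x-y)j(y)\,dx\,dy\geq0.
\]
Integrating \eqref{heart} over $\Omega$, which has measure $\|\rho_1\|_{L^1}$,
we obtain $\|W\|_{L^2(\mu)}\leq C\delta$. Since $|K(Y_1)|\leq C/r$, the
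Cauchy-Schwarz inequality and \eqref{labels} now give $|U|\leq C\delta$.
Returning to \eqref{heart}, we conclude that
\begin{equation}\label{velocity}
|W|\leq C\delta.
\end{equation}

\textbf{Forces.} By \eqref{force},
$F_i(Z_i(\alpha))=\int\Gamma(Y_i,V_i(\alpha),V_i(\beta))\,d\mu(\beta)$. We
change the two velocities using \eqref{velocity}, and then the first argument
using \eqref{holder}. With \eqref{labels} and $\delta\leq1$, this gives
\[
|F_1(Z_1)-F_2(Z_2)|
\leq C\int_\Omega\big(\delta\,r^{-2}+\delta^{1-\eps}r^{\eps-3}\big)\,d\mu(\beta)
\leq\frac{C}{\eps}\,\delta^{1-\eps}.
\]
Together with \eqref{velocity}, this proves the lemma.
\end{proof}

The last lemma provides a bound on $\rho$ that is uniform for short times. It
can be skipped if the supports are assumed to be bounded locally uniformly in
time. The iteration in its proof is Ovsyannikov's \cite{Ovs}.

\begin{lemma}\label{support}
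Let $f$ be any weak solution whose datum vanishes for $|p|>R$. Then there is
$\tau>0$ such that $f(t)$ vanishes for $|p|>R+1$ whenever $0\leq t\leq\tau$. In
particular, $\rho$ is bounded on $[0,\tau]\times\R^3$.
\end{lemma}

\begin{proof}
We work on a fixed interval $[0,T_1]$ with $0<T_1<T$. There
$\sigma=\int_{|p|\leq R+1}f\,dp$ is bounded in $L^1\cap L^\infty(\R^3)$, so that
$|x|^{-2}*\sigma\leq C$ by \eqref{riesz}. Let $m(t,\ell)=\int_{|p|>\ell}f(t)\,dz$.
For $R\leq\ell\leq R+1$, we have
\begin{equation}\label{flux}
\int_{\ell<|p|\leq R+1}f|F|\,dz
\leq C\int_{\ell<|p|\leq R+1}\int_{\R^6}
\frac{f(x,p)f(y,q)}{|x-y|^2}\,dy\,dq\,dx\,dp\leq C\,m(t,\ell).
\end{equation}
Indeed, on the region $|q|\leq R+1$ we integrate first in $(y,q)$ and get at
most $Cm(t,\ell)$. On the region $|q|>R+1$ we integrate first in $(x,p)$ and get
at most $Cm(t,R+1)\leq Cm(t,\ell)$.

Let $n\geq1$ be an integer and $R\leq\ell\leq R+1-1/n$. Choose a smooth
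$\chi(p)\in[0,1]$, equal to $1$ for $|p|\leq\ell$ and to $0$ for
$|p|\geq\ell+1/n$, with $|\nabla\chi|\leq2n$. Then \eqref{weak} holds for
$\psi=\chi$. To see this, take $\psi=\chi(p)\zeta(x/L)$ with
$\zeta\in C_c^\infty$, $\zeta(0)=1$, and let $L\to\infty$, using $|v_A|\leq1$
and \eqref{flux}. Since $\int f(t)\,dz=\int f_0\,dz=\int f_0\chi\,dz$, we get
\[
m\big(t,\ell+\tfrac1n\big)\leq\int f(t)(1-\chi)\,dz
=-\int_0^t\!\!\int fF\cdot\nabla\chi\,dz\,ds\leq Cn\int_0^tm(s,\ell)\,ds,
\]
with $C$ independent of $n$ and $\ell$. Iterating $n$ times from $\ell=R$ gives
\[
m(t,R+1)\leq\|f_0\|_{L^1}\frac{(Cnt)^n}{n!}\leq\|f_0\|_{L^1}(Cet)^n.
\]
If $Cet<1$, the right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $f_1=f$, and let $f_2$ be any weak solution with datum $f_0$. Let $t_0$ be
the supremum of the times $t<T$ such that $f_1=f_2$ on $[0,t]$, and suppose that
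$t_0<T$. By weak-$*$ continuity $f_2(t_0)=f_1(t_0)$, and this function has
compact support. After a translation in time we may thus assume that $t_0=0$.

By Lemma \ref{support}, $\rho_1$ and $\rho_2$ are bounded on
$[0,\tau]\times\R^3$ for some $\tau>0$. Take $Z_1,Z_2$ from Lemma
\ref{coupling} and put
\[
\delta(t)=\|Z_1(t)-Z_2(t)\|_{L^\infty(\mu)}.
\]
By \eqref{ode}, $\delta$ is Lipschitz and $\delta(0)=0$. Decreasing $\tau$, we
may assume that $\delta\leq1$. Then \eqref{ode} and Lemma \ref{key} give, for
$0<\eps<1$ and any $\kappa>0$,
\[
\delta(t)\leq h(t):=\kappa+\frac{C}{\eps}\int_0^t\delta(s)^{1-\eps}\,ds.
\]
Hence $(h^\eps)'=C(\delta/h)^{1-\eps}\leq C$, and so
$\delta(t)^\eps\leq\kappa^\eps+Ct$. Letting $\kappa\to0$ we find
\[
\delta(t)\leq(Ct)^{1/\eps}.
\]
Letting $\eps\to0$ shows that $\delta(t)=0$ for $t<\min\{\tau,1/C\}$. For these
$t$ we have $f_1(t)\,dz=Z_1(t)_\#\mu=Z_2(t)_\#\mu=f_2(t)\,dz$, which contradicts
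the definition of $t_0$. Therefore $t_0=T$. \qed

\begin{remark}
Compact support was used only to bound the charge densities. So the same proof,
without Lemma \ref{support}, gives Loeper's criterion for the RVD system: any
datum $0\leq f_0\in L^1\cap L^\infty(\R^6)$ has at most one weak solution with
$\rho\in L^\infty_{\mathrm{loc}}([0,T[;L^\infty(\R^3))$. No moment condition is
required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in
Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, Basel,
2005.

\bibitem{BH} J.-B. Baillon and G. Haddad, Quelques propri\'et\'es des
op\'erateurs angle-born\'es et $n$-cycliquement monotones, \emph{Israel J.
Math.} 26 (1977), 137--150.

\bibitem{CISS} G. Crippa, M. Inversi, C. Saffirio and G. Stefani, Existence and
stability of weak solutions of the Vlasov--Poisson system in localized Yudovich
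spaces, arXiv:2306.00523.

\bibitem{Dobrushin} R. L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.}
13 (1979), 115--123.

\bibitem{Hauray} M. Hauray, Wasserstein distances for vortices approximation of
Euler-type equations, \emph{Math. Models Methods Appl. Sci.} 19 (2009),
1357--1384.

\bibitem{HWX} F. Huang, J. Wu and H. Xiong, Sharp nonuniqueness for the
three-dimensional Vlasov--Poisson system, arXiv:2612.09784.

\bibitem{Loeper} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson
system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{Miot} E. Miot, A uniqueness criterion for unbounded solutions to the
Vlasov-Poisson system, \emph{Comm. Math. Phys.} 346 (2016), 469--482.

\bibitem{Ovs} L. V. Ovsyannikov, A singular operator in a scale of Banach
spaces, \emph{Soviet Math. Dokl.} 6 (1965), 1025--1028.

\bibitem{Pallard} C. Pallard, The initial value problem for the relativistic
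Vlasov-Darwin system, \emph{Int. Math. Res. Not.} (2006), Art. ID 57191.

\bibitem{Robert} R. Robert, Unicit\'e de la solution faible \`a support compact
de l'\'equation de Vlasov-Poisson, \emph{C. R. Acad. Sci. Paris S\'er. I Math.}
324 (1997), 873--877.

\bibitem{SA} R. Sospedra-Alfonso and M. Agueh, Uniqueness of the compactly
supported weak solutions of the relativistic Vlasov-Darwin system,
arXiv:1107.4782.

\bibitem{SAI} R. Sospedra-Alfonso, M. Agueh and R. Illner, Global classical
solutions of the relativistic Vlasov-Darwin system with small Cauchy data: the
generalized variables approach, arXiv:1107.0947.

\bibitem{Yudovich} V. I. Yudovich, Non-stationary flows of an ideal
incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}
\end{document}
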